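\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mat}{\mathfrak{m}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\wt}{wt}

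\begin{document}
\title{Finite field rook theory, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis and Morales attached $q$-hit numbers to an arbitrary board and
proved a reciprocity theorem for them, using Delsarte's MacWilliams
identity and basic hypergeometric summations. We derive this theorem
from the formula for the dimension of a sum of two subspaces. We also
give a self-contained proof of their polynomiality theorem for
complements of permutation diagrams. The same method expresses the
$q$-hit numbers as weighted counts of flags, which proves their
conjecture that these numbers are nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

The hit number $h_i(B)$ of a board $B\subseteq[n]\times[n]$ counts the
permutation matrices having exactly $i$ of their ones in $B$. Kaplansky
and Riordan \cite{KR} expressed it in terms of the numbers $r_i(B)$ of
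non-attacking placements of $i$ rooks on $B$:
\begin{equation}\label{eq:classical}
\sum_{i=0}^n h_i(B)\,t^i=\sum_{r=0}^n r_r(B)\,(n-r)!\,(t-1)^r .
\end{equation}
A rook misses $B$ exactly when it hits the complement $\ol B$, and so
$h_{n-i}(\ol B)=h_i(B)$.

For Ferrers boards, $q$-analogues of these numbers were found by Garsia
and Remmel \cite{GR} and related to matrices over $\F$ by Haglund
\cite{Haglund}. For a general board $B\subseteq[m]\times[n]$ with
$m\le n$, the role of the rook number is played by
$M_r(B,q)=\mat_r(B,q)/(q-1)^r$, where $\mat_r(B,q)$ counts the
$m\times n$ matrices over $\F$ of rank $r$ that vanish outside $B$
\cite{LLMPSZ}. Following a suggestion of Remmel, Lewis and Morales
\cite{LM} turned an analogue of \eqref{eq:classical} into a definition.
We write $[k]!_q=\prod_{j=1}^k (q^j-1)/(q-1)$.

\begin{definition*}
The \emph{$q$-hit polynomial} $P(B,q,t)$ and the \emph{$q$-hit numbers}
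$H_i(B,q)$ are given by
\begin{equation}\label{eq:def}
P(B,q,t)=\sum_{i=0}^m H_i(B,q)\,t^i
=q^{\binom m2}\sum_{r=0}^m M_r(B,q)\,\frac{[n-r]!_q}{[n-m]!_q}
\prod_{j=0}^{r-1}(tq^{-j}-1).
\end{equation}
\end{definition*}

Their central result is that reciprocity survives
\cite[Thm.~3.9]{LM}.

\begin{theorem*}
If $B\subseteq[m]\times[n]$ and $0\le i\le m\le n$, then
$H_{m-i}(\ol B,q)=q^{in-|B|}H_i(B,q)$.
\end{theorem*}

The proof in \cite{LM} starts from Delsarte's MacWilliams identity for
rank-metric codes \cite{Delsarte}, which writes $\mat_r(\ol B,q)$ in
terms of the $\mat_i(B,q)$ and $q$-Krawtchouk polynomials. It then sums
those polynomials by two applications of the $q$-Chu--Vandermonde
identity. We need neither step. If $V_i\subseteq\F^n$ is the space of
vectors supported on row $i$ of $B$, then up to a constant factor
\[
P(B,q,q^k)\quad\text{is the average of}\quad
|U\cap V_1|\cdots|U\cap V_m|
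\]
over all $k$-dimensional subspaces $U\subseteq\F^n$. Reciprocity follows
on replacing $U$ by $U^\perp$ (Theorem~\ref{thm:rec}).

The closest earlier work is Ravagnani's elementary proof of the
MacWilliams identities \cite[\S3]{Rav}. The idea of summing over
subspaces and passing to orthogonal complements comes from there: our
two steps are versions for boards of his double count and of his
Lemma~28. The corresponding averages are, up to shifts, the normalized
binomial moments of Blanco-Chac\'on, Byrne, Duursma and Sheekey
\cite{BBDS}. What we add is that the $q$-hit polynomial interpolates
these averages, and that for a board the quantity being averaged
factors over the rows. There is then no need to solve for the rank
distribution, which is where the $q$-Krawtchouk polynomials arise, or
to convert back to hit numbers afterwards. The full-rank case of the
complement identity also has a recent proof by exponential sums, due to
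Gorodetsky \cite{Gor}.

The counts $M_r(B,q)$ are not always polynomials in $q$ \cite{Stem}. The
other main theorem of Lewis and Morales \cite[Cor.~4.6]{LM}, which
settled part of a conjecture in \cite{KLM}, concerns the \emph{diagram}
$I_w=\{(i,w_j): i<j,\ w_i<w_j\}$ of a permutation $w$.

\begin{theorem*}
If $w\in\Sym_n$ and $0\le r\le n$, then $M_r(\ol{I_w},q)\in\ZZ[q]$.
\end{theorem*}

We deduce this from reciprocity and one step of Gaussian elimination
(Theorem~\ref{thm:poly}). Neither proof relies on any result beyond
elementary algebra.

Lewis and Morales asked for a combinatorial interpretation of
$H_i(B,q)$, and conjectured that it is always nonnegative
\cite[Ques.~6.1, Conj.~6.3]{LM}. For Ferrers boards, nonnegativity
follows from \cite{GR}; for general boards, Chen and Selover \cite{CS}
obtained a positivity result to first order in $q-1$. The factorization
over rows leads to the following answer (Theorem~\ref{thm:flags}),
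which we have not found in the literature. The terms in it are
explained in Definition~\ref{def:hit}.

\begin{theorem*}
For every board $B$, we have $H_k(B,q)=\sum_W q^{\stat_B(W)}$, summed
over the flags $W_1\subset\dots\subset W_m$ in $\F^n$ that hit $B$ in
exactly $k$ rows. In particular, $H_k(B,q)\ge0$.
\end{theorem*}

\subsection*{Outline}
Section~\ref{sec:notation} rescales the $q$-hit polynomial.
Section~\ref{sec:hit} proves reciprocity, and Section~\ref{sec:NE}
proves polynomiality. Section~\ref{sec:flags}, which is not needed for
either proof, treats flags. Some remarks and a question are collected
in Section~\ref{sec:final}.

\section{Background and notation}\label{sec:notation}

Let $m\le n$, and let $q$ be a prime power. A \emph{board} is a subset
$B$ of $[m]\times[n]$, in matrix coordinates, and $\ol B$ is its
complement in this rectangle. We use $\perp$ for the standard bilinear
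form on $\F^n$, and $|U|=q^{\dim U}$ for the cardinality of a subspace.

Given $B$, let $V_i\subseteq\F^n$ be spanned by the standard basis
vectors $e_j$ with $(i,j)\in B$. A matrix is supported on $B$ if and
only if its $i$th row lies in $V_i$ for every $i$. We have
$|V_1|\cdots|V_m|=q^{|B|}$, and the spaces belonging to $\ol B$ are
$V_1^\perp,\dots,V_m^\perp$.

For $0\le r\le n$, set
\[
p_r(t)=\prod_{j=0}^{r-1}\frac{t-q^j}{q^n-q^j},
\qquad\text{and let}\qquad
\Phi_B(t)=\sum_{r=0}^m\mat_r(B,q)\,p_r(t).
\]
Because
\[
(q-1)^r p_r(t)=\frac{[n-r]!_q}{[n]!_q}\prod_{j=0}^{r-1}(tq^{-j}-1),
\]
the definition \eqref{eq:def} says that
\begin{equation}\label{eq:scale}
P(B,q,t)=c\cdot\Phi_B(t),\qquad\text{where}\quad
c=q^{\binom m2}\frac{[n]!_q}{[n-m]!_q}
=\prod_{j=0}^{m-1}\frac{q^n-q^j}{q-1}.
\end{equation}
The constant $c$ does not depend on $B$.

\section{$q$-hit numbers}\label{sec:hit}

\subsection{Probabilistic interpretation}

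We first evaluate $\Phi_B$ at powers of $q$.

\begin{lemma}\label{lem:avg}
Let $0\le k\le n$, and let $U$ be a uniformly random $k$-dimensional
subspace of $\F^n$. Then
\[
\Phi_B(q^k)=\EE\prod_{i=1}^m|U\cap V_i| .
\]
\end{lemma}

\begin{proof}
The product counts the matrices supported on $B$ whose rows all lie in
$U$. So it suffices to show that a given matrix of rank $r$ has its row
space in $U$ with probability $p_r(q^k)$. Choose an ordered basis of
the row space. Since $\GL_n(\F)$ is transitive on linearly independent
$r$-tuples, the probability is unchanged if this tuple is also chosen
uniformly at random. Of the $\prod_{j<r}(q^n-q^j)$ independent
$r$-tuples, exactly $\prod_{j<r}(q^k-q^j)$ lie in any given $U$. The
ratio is $p_r(q^k)$.
\end{proof}

\subsection{Reciprocity}

For subspaces $U,V$ of $\F^n$ we have
$U^\perp\cap V^\perp=(U+V)^\perp$ and $|U+V|=|U|\,|V|/|U\cap V|$, so
\begin{equation}\label{eq:perp}
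|U^\perp\cap V^\perp|=\frac{|U^\perp|}{|V|}\,|U\cap V| .
\end{equation}

\begin{theorem}[Reciprocity]\label{thm:rec}
Every board $B\subseteq[m]\times[n]$ satisfies
\begin{equation}\label{eq:rec}
\Phi_{\ol B}(t)=q^{-|B|}\,t^m\,\Phi_B(q^n/t).
\end{equation}
Equivalently, $H_{m-i}(\ol B,q)=q^{in-|B|}H_i(B,q)$ for $0\le i\le m$.
\end{theorem}

\begin{proof}
Let $t=q^{n-k}$ with $0\le k\le n$. If $U$ is uniform among subspaces
of dimension $k$, then $U^\perp$ is uniform among subspaces of
dimension $n-k$, and $|U^\perp|=t$. By Lemma~\ref{lem:avg} and
\eqref{eq:perp},
\[
\Phi_{\ol B}(t)=\EE\prod_{i=1}^m|U^\perp\cap V_i^\perp|
=\frac{t^m}{q^{|B|}}\,\EE\prod_{i=1}^m|U\cap V_i|
=\frac{t^m}{q^{|B|}}\,\Phi_B(q^n/t).
\]
The two sides of \eqref{eq:rec} are polynomials of degree at most $m$
that agree at $n+1>m$ points, so they are equal. For the second form,
multiply by $c$ and compare coefficients of $t^{m-i}$.
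\end{proof}

The case $i=0$ is the inclusion-exclusion formula of \cite{LM}. Indeed,
the leading and constant coefficients in \eqref{eq:def} turn
$q^{|B|}H_m(\ol B,q)=H_0(B,q)$ into
\[
q^{|B|}M_m(\ol B,q)=q^{\binom m2}\sum_{r=0}^m(-1)^r\,
\frac{[n-r]!_q}{[n-m]!_q}\,M_r(B,q).
\]

\section{Boards with the NE property and their complements}
\label{sec:NE}

In this section $q$ varies. We say that a function of the prime power
$q$ belongs to a set of rational functions if it agrees with one of
them at every prime power.

A board $B$ has the \emph{NE property} if, for $i<i'$ and $j<j'$, it
contains $(i,j')$ whenever it contains $(i,j)$, $(i',j)$ and $(i',j')$.
The next lemma is due to Haglund \cite[Thm.~1]{Haglund} for Ferrers
boards and to Klein, Lewis and Morales \cite[Thm.~4.2]{KLM} in general.
We include the part of their elimination argument that we need.

\begin{lemma}\label{lem:NE}
If $B$ has the NE property, then $M_r(B,q)\in\NN[q]$ for all $r$.
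\end{lemma}

\begin{proof}
We induct on $m$. When $m=0$ there is one matrix, of rank $0$. For
$m>0$, let $B'$ be obtained by removing the last row of the rectangle,
and $B'_j$ by removing column $j$ as well. These boards inherit the NE
property.

Let $A=(a_{ij})$ be supported on $B$. If its last row is zero, we are
counting matrices on $B'$. Otherwise, let $a_{mj}$ be the leftmost
nonzero entry of that row. For given $j$, the last row and the $j$th
column can be filled in $(q-1)q^{d_j}$ ways, where $d_j$ is the number
of cells of $B$ directly above or directly to the right of $(m,j)$. Fix
such a filling. The other entries form an arbitrary matrix $A'$
supported on $B'_j$. Clearing column $j$ with the last row gives
\[
\rk A=1+\rk(A'-D),\qquad\text{where } D_{ij'}=a_{ij}a_{mj'}/a_{mj}
\quad(i<m,\ j'\ne j).
\]
If $D_{ij'}\neq0$, then $j'>j$ and $(i,j),(m,j),(m,j')\in B$, so
$(i,j')\in B$. Thus $A'\mapsto A'-D$ permutes the matrices supported on
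$B'_j$. With the convention $M_{-1}=0$, we conclude that
\[
M_r(B,q)=M_r(B',q)+\sum_{j\,:\,(m,j)\in B}q^{d_j}M_{r-1}(B'_j,q).
\qedhere
\]
\end{proof}

Reciprocity carries polynomiality over to the complement.

\begin{proposition}\label{prop:transfer}
Let $B$ be any board. If $M_r(B,q)\in\ZZ[q]$ for all $r$, then
$M_r(\ol B,q)\in\ZZ[q]$ for all $r$.
\end{proposition}

\begin{proof}
Let $R$ be the ring obtained from $\ZZ[q]$ by inverting $q$ and
$q-1,\dots,q^n-1$. The polynomial $p_r\in R[t]$ has degree $r$ and its
leading coefficient is a unit, so $p_0,\dots,p_m$ form an $R$-basis of
the polynomials of degree at most $m$. By hypothesis the right side of
\eqref{eq:rec} is such a polynomial. Its coordinates in this basis lie
in $R$, and by \eqref{eq:rec} they specialize at each prime power to
the numbers $\mat_r(\ol B,q)$. Hence $M_r(\ol B,q)=f(q)/g(q)$ with
$f,g\in\ZZ[q]$ and $g$ monic.

Each value $M_r(\ol B,q)$ is an integer, as was observed in
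\cite{LLMPSZ}. To see this, let $(\F^\times)^r$ act on the rank $r$
matrices supported on $\ol B$ by rescaling the lexicographically first
set of $r$ independent rows. Rescaling does not change that set, and
the action is free.

Now write $f=gh+s$ with $h,s\in\ZZ[q]$ and $\deg s<\deg g$. Along prime
powers, $s(q)/g(q)$ is an integer and tends to $0$. So $s$ has
infinitely many roots, and $f/g=h$.
\end{proof}

\begin{theorem}\label{thm:poly}
If $B$ has the NE property, then $M_r(\ol B,q)\in\ZZ[q]$ for all $r$.
In particular, this holds for $B=I_w$, for every $w\in\Sym_n$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:NE} and
Proposition~\ref{prop:transfer}. For the second, note that
$(i,j)\in I_w$ if and only if $w_i<j$ and $i<w^{-1}(j)$. Suppose
$(i,j),(i',j')\in I_w$ with $i<i'$ and $j<j'$. Then $w_i<j<j'$ and
$i<i'<w^{-1}(j')$, so $(i,j')\in I_w$. Thus $I_w$ has the NE property.
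\end{proof}

\section{Combinatorial interpretation of $q$-hit numbers}
\label{sec:flags}

\subsection{Flags and hits}

By a \emph{flag} we mean a chain
$W=(0=W_0\subset W_1\subset\dots\subset W_m)$ of subspaces of $\F^n$
with $\dim W_i=i$.

\begin{definition}\label{def:hit}
A flag $W$ \emph{hits} $B$ in row $i$ if
$V_i\cap W_i\neq V_i\cap W_{i-1}$, and \emph{misses} $B$ in row $i$
otherwise. Let
\[
\stat_B(W)=\sum_{i=1}^m\dim(V_i\cap W_{i-1})
+\sum_{i\text{ a miss}}(i-1).
\]
\end{definition}

This extends the classical notion: the coordinate flag
$W_i=\langle e_{w_1},\dots,e_{w_i}\rangle$ hits $B$ in row $i$ exactly
when $(i,w_i)\in B$.

\begin{theorem}\label{thm:flags}
For every board $B$ and every $0\le k\le m$,
\[
H_k(B,q)=\sum_{W\text{ with $k$ hits}}q^{\stat_B(W)} .
\]
\end{theorem}

\begin{example}
Let $m=n=2$ and $B=\{(1,1),(2,2)\}$, so that a flag is determined by
the line $W_1$. The line $\langle e_1\rangle$ gives two hits and
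statistic $0$. The line $\langle e_2\rangle$ gives no hits and
statistic $2$. Each of the other $q-1$ lines gives one hit and
statistic $0$. Hence $P(B,q,t)=t^2+(q-1)t+q^2$, as computed from the
definition in \cite[Ex.~3.2]{LM}.
\end{example}

The proof trades the rows of a matrix, one at a time, for the steps of
a flag. Write $p(S)=p_{\dim S}(t)$ for a subspace $S$. For subspaces
$V$ and $X\subset Y$ with $\dim Y=\dim X+1$, put
\[
\wt(V;X,Y)=|V\cap X|\cdot
\begin{cases} t&\text{if } V\cap Y\ne V\cap X,\\
|X|&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:step}
Let $V$ and $X\subseteq S$ be subspaces of $\F^n$, with $S\neq\F^n$.
Then
\[
(t-|X|)\sum_{a\in V}p(S+\langle a\rangle)
=(q-1)\sum_Y\wt(V;X,Y)\,p(S+Y),
\]
where $Y$ runs over the subspaces containing $X$ with
$\dim Y=\dim X+1$.
\end{lemma}

\begin{proof}
For a subspace $Z$, let $\sigma(Z)=\sum_{a\in Z}p(S+\langle a\rangle)$.
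We have
\begin{equation}\label{eq:sigma}
\sigma(X)=|X|\,p(S),\qquad
\sigma(\F^n)=t\,p(S),\qquad
|V\cap X|\,\sigma(V+X)=|X|\,\sigma(V).
\end{equation}
The first equality holds because $X\subseteq S$. For the second, the
vectors in $S$ contribute $|S|\,p(S)$, and each of the other $q^n-|S|$
vectors contributes $p(S)(t-|S|)/(q^n-|S|)$. For the third, sum
$p(S+\langle v+x\rangle)=p(S+\langle v\rangle)$ over
$(v,x)\in V\times X$.

Each $Y$ equals $X+\langle a\rangle$ for exactly $(q-1)|X|$ vectors
$a\notin X$, and $V\cap Y\ne V\cap X$ if and only if $a\in V+X$. The
right side of the lemma is therefore
\[
\frac{|V\cap X|}{|X|}
\Bigl(t\bigl(\sigma(V+X)-\sigma(X)\bigr)
+|X|\bigl(\sigma(\F^n)-\sigma(V+X)\bigr)\Bigr).
\]
By \eqref{eq:sigma}, the terms $t\,\sigma(X)$ and $|X|\,\sigma(\F^n)$
cancel, and what remains is $(t-|X|)\,\sigma(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
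For $0\le i\le m$, define
\[
T_i=\sum_{W_1\subset\dots\subset W_i}
\Bigl(\prod_{j=1}^i\wt(V_j;W_{j-1},W_j)\Bigr)
\sum_{a_{i+1}\in V_{i+1},\,\dots,\,a_m\in V_m}
p\bigl(W_i+\langle a_{i+1},\dots,a_m\rangle\bigr),
\]
where $\dim W_j=j$. Then $T_0=\Phi_B(t)$, while $T_m=p_m(t)\,Q(t)$ with
\[
Q(t)=\sum_{W}q^{\stat_B(W)}\,t^{\#\{\text{hits of }W\}} .
\]
In $T_{i-1}$, apply Lemma~\ref{lem:step} to the sum over $a_i$, taking
$V=V_i$, $X=W_{i-1}$ and $S=W_{i-1}+\langle a_{i+1},\dots,a_m\rangle$.
This is allowed because $\dim S\le m-1<n$. The result is
$(t-q^{i-1})\,T_{i-1}=(q-1)\,T_i$. Combining these $m$ relations gives
\[
\Phi_B(t)\prod_{j=0}^{m-1}(t-q^j)=(q-1)^m\,p_m(t)\,Q(t).
\]
After cancelling $\prod_{j<m}(t-q^j)$, this reads $Q=c\,\Phi_B$. By
\eqref{eq:scale}, $Q(t)=P(B,q,t)$.
\end{proof}

\begin{corollary}\label{cor:nonneg}
The number $H_k(B,q)$ counts the ways to choose a flag $W$ with $k$
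hits, a vector of $V_i\cap W_{i-1}$ for each row $i$, and a further
vector of $W_{i-1}$ for each miss $i$. In particular, it is a
nonnegative integer.
\end{corollary}

\subsection{Reciprocity, flag by flag}

For square boards, Theorem~\ref{thm:flags} restores the classical
explanation of reciprocity as an exchange of hits and misses. Let
$m=n$, let $B^*$ be $\ol B$ with the order of its rows reversed, and
let $W^*$ be the flag with $W^*_j=W_{n-j}^\perp$. Permuting rows
preserves rank, so $B^*$ and $\ol B$ have the same $q$-hit numbers.

\begin{proposition}
If $W$ hits $B$ in $k$ rows, then $W^*$ hits $B^*$ in $n-k$ rows, and
$\stat_{B^*}(W^*)=\stat_B(W)+kn-|B|$.
\end{proposition}

\begin{proof}
Fix $i$, and let $b=\dim V_i$ and $\delta_j=\dim(V_i\cap W_j)$. Then
$\varepsilon=\delta_i-\delta_{i-1}$ is $1$ for a hit and $0$ for a
miss. Row $n+1-i$ of $B^*$ compares $V_i^\perp\cap W_i^\perp$ with
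$V_i^\perp\cap W_{i-1}^\perp$. By \eqref{eq:perp},
$\dim(V_i^\perp\cap W_j^\perp)=n-j-b+\delta_j$, so these two dimensions
differ by $1-\varepsilon$. Thus hits and misses are exchanged. The
contribution of row $n+1-i$ to $\stat_{B^*}(W^*)$, minus that of row
$i$ to $\stat_B(W)$, is
\[
\bigl(n-i-b+\delta_i+\varepsilon(n-i)\bigr)
-\bigl(\delta_{i-1}+(1-\varepsilon)(i-1)\bigr)
=(n+1-2i)-b+\varepsilon n .
\]
Summing over $i$ gives $kn-|B|$.
\end{proof}

\section{Remarks and open problems}\label{sec:final}

\subsection{Other spaces of matrices}
The proofs of Theorems~\ref{thm:rec} and~\ref{thm:flags} apply to
arbitrary subspaces $V_1,\dots,V_m$ of $\F^n$, with $|B|$ replaced by
$\sum_i\dim V_i$. Nonnegativity does depend on the rows being
constrained separately. For example, regard the field with $q^2$
elements as a space of $2\times2$ matrices over $\F$. Every nonzero
element is invertible, so the analogue of $\Phi_B$ is
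$1+(q^2-1)p_2(t)$, in which the coefficient of $t$ is negative.

\subsection{Positivity of coefficients}
Corollary~\ref{cor:nonneg} concerns the values of $H_k(B,q)$ at prime
powers. Even when $H_k(B,q)$ is a polynomial, it can have negative
coefficients, as the example in Section~\ref{sec:flags} shows. Lewis
and Morales ask whether $H_k(\ol{I_w},q)$ always has nonnegative
coefficients as a polynomial in $q-1$ \cite[\S6.2]{LM}. We have not
settled this, but Theorem~\ref{thm:flags} suggests a way to approach
it.

\begin{question}
For $B=\ol{I_w}$, is the number of flags with a given number of hits
and a given value of $\stat_B$ a polynomial in $q-1$ with nonnegative
coefficients?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBDS}
I.~Blanco-Chac\'on, E.~Byrne, I.~Duursma, and J.~Sheekey,
\emph{Rank-metric codes and zeta functions},
Des. Codes Cryptogr. 86 (2018); arXiv:1705.08397.

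\bibitem{CS}
J.~Chen and J.~Selover,
\emph{Positivity properties of the $q$-hit numbers},
MIT PRIMES project, 2022.

\bibitem{Delsarte}
Ph.~Delsarte,
\emph{Bilinear forms over a finite field, with applications to coding
theory}, J. Combin. Theory Ser. A 25 (1978), 226--241.

\bibitem{GR}
A.~M. Garsia and J.~B. Remmel,
\emph{$Q$-counting rook configurations and a formula of Frobenius},
J. Combin. Theory Ser. A 41 (1986), 246--275.

\bibitem{Gor}
O.~Gorodetsky,
\emph{Statistics of entries of matrices from the general linear group
over a finite field}, arXiv:2610.29305.

\bibitem{Haglund}
J.~Haglund,
\emph{$q$-rook polynomials and matrices over finite fields},
Adv. in Appl. Math. 20 (1998), 450--487.

\bibitem{KR}
I.~Kaplansky and J.~Riordan,
\emph{The problem of the rooks and its applications},
Duke Math. J. 13 (1946), 259--268.

\bibitem{KLM}
A.~J. Klein, J.~B. Lewis, and A.~H. Morales,
\emph{Counting matrices over finite fields with support on skew Young
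diagrams and complements of Rothe diagrams},
J. Algebraic Combin. 39 (2014), 429--456.

\bibitem{LLMPSZ}
J.~B. Lewis, R.~I. Liu, A.~H. Morales, G.~Panova, S.~V Sam, and
Y.~X Zhang,
\emph{Matrices with restricted entries and $q$-analogues of
permutations}, J. Comb. 2 (2011), 355--395.

\bibitem{LM}
J.~B. Lewis and A.~H. Morales,
\emph{Rook theory of the finite general linear group},
arXiv:1707.08192.

\bibitem{Rav}
A.~Ravagnani,
\emph{Rank-metric codes and their duality theory},
Des. Codes Cryptogr. 80 (2016), 197--216; arXiv:1410.1333.

\bibitem{Stem}
J.~R. Stembridge,
\emph{Counting points on varieties over finite fields related to a
conjecture of Kontsevich}, Ann. Comb. 2 (1998), 365--385.

\end{thebibliography}
\end{document}
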